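\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\def\bal{\boldsymbol{\mathit{ba}\ell}}
\def\mbal{\boldsymbol{\mathit{mba}\ell}}
\def\mubal{\boldsymbol{\mathit{muba}\ell}}
\def\ulg{\boldsymbol{\ell\mathit{g}}}
\def\mlg{\boldsymbol{\mathit{m}\ell\mathit{g}}}
\newcommand{\KHF}{\mathsf{KHF}}
\newcommand{\UF}{\mathsf{UF}}
\newcommand{\MMV}{\mathsf{MMV}}
\newcommand{\KL}{\mathsf{K}(\text{\rm\L})}
\newcommand{\KA}{\mathsf{K}(\mathrm{A})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\test}{\operatorname{test}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
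\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Modal Operators on Lattice-Ordered Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B45; 03B50; 06D35; 06F20; 54C30}
\keywords{modal operator, $\ell$-group, MV-algebra, continuous relation, duality, modal \L ukasiewicz logic}

\begin{document}

\begin{abstract}
By a theorem of Bezhanishvili, Carai, and Morandi, compact Hausdorff spaces with a continuous relation are dual to uniformly complete bounded archimedean $\ell$-algebras with a modal operator. We dispense with the multiplication, the real scalars, the uniform completeness, and the archimedean property. Five axioms define a modal operator on an arbitrary unital abelian $\ell$-group, and their dual adjunction extends to these algebras. Our main result is a dual equivalence for all such algebras of size at most a given cardinal, in which functions take values in a saturated extension of $\R$.

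It follows that the five axioms imply every identity of modal $\ell$-groups that holds in all the algebras $C(X)$. This yields finite axiomatizations of the modal \L ukasiewicz logic $\KL$ and the modal abelian logic $\KA$, and answers a question of Diaconescu, Metcalfe, and Schn\"uriger. Completeness persists for serial, reflexive, and symmetric frames. For transitive frames we prove that the valid identities are not recursively enumerable.
\end{abstract}

\maketitle

\section{Introduction}

J\'onsson--Tarski duality represents a modal algebra by the clopen subsets of a Stone space carrying a continuous relation. Bezhanishvili, Carai, and Morandi \cite{BCM} found its real-valued counterpart. A continuous relation $R$ on a compact Hausdorff space $X$ induces the operator $(\Box_Rf)(x)=\inf fR[x]$ on $C(X)$. They axiomatized such operators on bounded archimedean $\ell$-algebras, obtaining a category $\mbal$. Their main theorem \cite[Thm.~5.3]{BCM} states that $\mbal$ is dually adjoint to the category $\KHF$ of compact Hausdorff frames, and that the adjunction is a dual equivalence on the subcategory $\mubal$ of uniformly complete algebras. Coalgebraic treatments followed in \cite{BCM2,AD}.

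There is a parallel development in many-valued logic, where neither multiplication nor scalars are available. Hansoul and Teheux \cite{HT} recovered a modal operator on an MV-algebra from a relation on its real-valued homomorphisms, and Jankovec and Poiger \cite{JP} recently did the same for $\ell$-groups with a strong unit. Real-valued homomorphisms vanish on infinitesimals, so these representations are faithful only for archimedean algebras. Accordingly, the completeness theorems of \cite{HT,JP} for real-valued models use a rule with infinitely many premises. Diaconescu, Metcalfe, and Schn\"uriger \cite{DMS} gave a finitary axiomatization of the lattice-free fragment of the modal abelian logic $\KA$. They asked \cite[Sec.~2.3]{DMS} whether the modal \L ukasiewicz logic $\KL$ has an elegant finitary axiomatization, and whether one is obtained by deleting the infinitary rule.

In this paper we develop the duality with no archimedean assumption. We introduce the category $\mlg$ of unital abelian $\ell$-groups with a modal operator. The key step is a Hahn--Banach argument showing that $\Box$ is an attained minimum of homomorphisms (Theorem~\ref{thm:rep}). The argument works both over $\R$ and over a saturated extension $\U$ of $\R$. Over $\R$ it gives a dual adjunction between $\mlg$ and $\KHF$, of which \cite[Thm.~5.3]{BCM} is a restriction (Theorem~\ref{thm:adj} and Proposition~\ref{prop:mbal}). Over $\U$ no information is lost, and we obtain our main result (Theorem~\ref{thm:main}): for each infinite cardinal $\kappa$, the category of \emph{all} members of $\mlg$ of size at most $\kappa$ is dually equivalent to a category of spaces with a continuous relation. The underlying spaces are those of Carai, Lapenta, and Spada \cite{CLS}.

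We then transfer counterexamples from $\U$ back to $\R$. This shows that our axioms imply all identities of their signature that hold in every $(C(X),\Box_R)$ (Theorem~\ref{thm:complete}), and it settles both parts of the question above. Deleting the infinitary rule leaves an incomplete system, but replacing it by two axioms gives a complete one (Example~\ref{ex:indep} and Corollary~\ref{cor:logic}). Finally, we decide for which of the six classes of frames considered in \cite[Sec.~7]{BCM} such a completeness theorem exists. It does for $\sf D$, $\sf T$, $\sf B$, and $\sf S5$. For $\sf K4$ and $\sf S4$ the duality still holds, but no recursively enumerable set of axioms is complete for real-valued functions (Theorem~\ref{thm:trans}).

\section{Dualities for unital $\ell$-groups}

All groups in this paper are abelian. For background on $\ell$-groups see \cite{BKW}. We use freely that each $\ell$-group is a subdirect product of totally ordered groups, and that the sum of two $\ell$-ideals is an $\ell$-ideal.

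\begin{definition}
\begin{enumerate}
\item[]
\item An \emph{$\ell$-group} is a group with a translation invariant lattice order. An \emph{$\ell$-homomorphism} is a group and lattice homomorphism. We write $a^+=a\vee0$, $a^-=(-a)\vee0$, and $|a|=a^++a^-$.
\item An $\ell$-group is \emph{pointed} if it has a distinguished element $1\ge0$. It is \emph{unital} if in addition each element is below some $n=n\cdot1$.
\item Let $\ulg$ be the category of unital $\ell$-groups and $\ell$-homomorphisms preserving $1$.
\end{enumerate}
\end{definition}

For $A\in\ulg$ let $Y_A$ be the set of unital $\ell$-homomorphisms $A\to\R$ with the topology of pointwise convergence. It is compact Hausdorff. Define $\zeta_A:A\to C(Y_A)$ by $\zeta_A(a)(x)=x(a)$. The following is classical; see \cite{Yos,AMS}.

\begin{theorem}[Yosida duality]\label{thm:yosida}
Let $A\in\ulg$ and let $X$ be compact Hausdorff. The formula $\varphi(x)(a)=\alpha(a)(x)$ gives a natural bijection between $\ulg$-morphisms $\alpha:A\to C(X)$ and continuous maps $\varphi:X\to Y_A$. The evaluation $\eta_X:X\to Y_{C(X)}$ is a homeomorphism. The map $\zeta_A$ is one-to-one iff $A$ is archimedean, and is an isomorphism iff $A$ is a uniformly complete archimedean vector lattice.
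\end{theorem}

Let $\bal$ be the category of bounded archimedean $\ell$-algebras \cite[Sec.~2]{BCM}. Each $A\in\bal$ is a uniformly dense $\ell$-subalgebra of some $C(X)$, and each $x\in Y_A$ extends by continuity to a point evaluation on $C(X)$. Thus, $x$ is an $\R$-algebra homomorphism, and $\bal$ is a full subcategory of $\ulg$.

To detect infinitesimals we need more values.

\begin{convention}
We fix an infinite cardinal $\kappa$ and a $\kappa^+$-saturated elementary extension $\U$ of $(\R,+,<,0,1)$. It has the following properties (see \cite[Ch.~5]{CK}).
\begin{enumerate}
\item[(U1)] A system of at most $\kappa$ first-order conditions, in at most $\kappa$ unknowns and with parameters in $\U$, is solvable in $\U$ provided its finite subsystems are.
\item[(U2)] Each totally ordered group of size at most $\kappa$ embeds in $\U$, and any given strictly positive element can be sent to $1$.
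\end{enumerate}
For (U2), pass to the divisible hull, and use the completeness of the theory of divisible ordered groups with a positive constant and the universality of saturated models. A subscript $\kappa$ on a category of algebras denotes the full subcategory of algebras of size at most $\kappa$. When a single algebra is under discussion, we take $\kappa$ to be at least its size.
\end{convention}

Subdirect representation and (U2) give the next lemma.

\begin{lemma}\label{lem:sep}
If $A$ is an $\ell$-group of size at most $\kappa$ and $0\ne a\in A$, then $x(a)\ne0$ for some $\ell$-homomorphism $x:A\to\U$. If $A$ is unital, then $x$ can be chosen unital.
\end{lemma}

\begin{definition}
Let $I$ be a set of size at most $\kappa$.
\begin{enumerate}
\item A \emph{term function} $\U^I\to\U$ is one built from the projections and $1$ by the $\ell$-group operations. The \emph{closed} subsets of $\U^I$ are the common zero sets of families of term functions.
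\item A \emph{$\U$-space} is a closed set $X\subseteq\U^I$ on which the absolute value of each coordinate is bounded by a natural number. The restrictions of term functions to $X$ form an object $P(X)$ of $\ulg_\kappa$.
\item A map $\varphi:X\to X'$ of $\U$-spaces is \emph{definable} if $f\circ\varphi\in P(X)$ for each $f\in P(X')$.
\end{enumerate}
\end{definition}

The closed sets determine a topology, since the zero set of $|f|\wedge|g|$ is the union of those of $f$ and $g$. For $A\in\ulg_\kappa$ let $X_A\subseteq\U^A$ be the set of unital $\ell$-homomorphisms $A\to\U$. It is a $\U$-space. Put $\hat a(x)=x(a)$. The following is the unital version of the duality of \cite{CLS}.

\begin{proposition}\label{prop:CLS}
The functors $A\mapsto X_A$ and $X\mapsto P(X)$, acting on morphisms by composition, form a dual equivalence between $\ulg_\kappa$ and the category of $\U$-spaces and definable maps.
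\end{proposition}

\begin{proof}
The homomorphism $a\mapsto\hat a$ from $A$ to $P(X_A)$ is onto since its image contains the projections, and is one-to-one by Lemma~\ref{lem:sep}. Let $X\subseteq\U^I$ be a $\U$-space with projections $\pi_i$, and let $h\in X_{P(X)}$. The point $x=(h(\pi_i))_{i\in I}$ satisfies $f(x)=h(f|_X)$ for each term function $f$. In particular, the term functions vanishing on $X$ vanish at $x$, so $x\in X$. Thus, evaluation $X\to X_{P(X)}$ is a bijection. It identifies $f$ with $\hat f$, so it is an isomorphism of $\U$-spaces. Both isomorphisms are clearly natural.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $X_1,\dots,X_k$ be closed subsets of a $\U$-space $X$, and let $g_1,\dots,g_k\in P(X)$ satisfy $g_i=g_j$ on $X_i\cap X_j$. Then some $g\in P(X)$ agrees with $g_i$ on $X_i$ for each $i$.
\end{lemma}

\begin{proof}
By induction we may assume $k=2$. Let $J_i$ be the $\ell$-ideal of functions vanishing on $X_i$. A unital $\ell$-homomorphism $P(X)\to\U$ vanishing on $J_1+J_2$ is evaluation at a point of $X_1\cap X_2$, so it vanishes on $g_2-g_1$. By Lemma~\ref{lem:sep}, applied to $P(X)/(J_1+J_2)$, we have $g_2-g_1=p_1+p_2$ with $p_i\in J_i$. Take $g=g_1+p_1=g_2-p_2$.
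\end{proof}

\section{Modal operators on $\ell$-groups}

In this section we give the axioms and prove the representation theorem on which the rest of the paper depends.

\begin{notation}
Let $f$ be a function from a set $X$ to $\R$ or $\U$, and let $S\subseteq X$. Put $m_S(f)=\inf f(S)$ if $S\ne\varnothing$ and this infimum exists, and put $m_\varnothing(f)=1$. For a relation $R$ on $X$ let $R[x]=\{y\mid xRy\}$ and
\[
(\Box_Rf)(x)=m_{R[x]}(f).
\]
\end{notation}

\begin{definition}\label{def:mlg}
\begin{enumerate}
\item[]
\item A \emph{modal operator} on a pointed $\ell$-group $A$ is a map $\Box:A\to A$ such that for all $a,b\in A$:
\begin{enumerate}
\item[(G1)] $\Box(a\wedge b)=\Box a\wedge\Box b$.
\item[(G2)] $\Box a+\Box b\le\Box(a+b)+\Box0$.
\item[(G3)] $\Box(2a)+\Box0=2\Box a$.
\item[(G4)] $\Box1=1$ and $\Box(-1)=2\Box0-1$.
\item[(G5)] $\Box0\wedge|1-\Box a|=0$.
\end{enumerate}
We write $\Diamond a=1-\Box(1-a)$.
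\item Let $\mlg$ be the category of unital $\ell$-groups with a modal operator and $\ulg$-morphisms preserving $\Box$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:sound}
If a pointed $\ell$-group of functions on $X$ is closed under $\Box_R$, then $\Box_R$ is a modal operator on it. Indeed, where $R[x]=\varnothing$ every $\Box_Rf$ has value $1$. Elsewhere $\Box_R0$ has value $0$, and the axioms are elementary properties of infima.
\end{remark}

Up to the convention for $R[x]=\varnothing$, axioms (G2)--(G5) occur in \cite{JP}, and a form of (G5) occurs in \cite[Rem.~8.1]{BCM}. Axiom (G1) is assumed in \cite{BCM}, but in \cite{JP} only for $b=0$. Example~\ref{ex:indep} shows that this difference matters.

Hahn--Banach theorems for lattice homomorphisms into Dedekind complete vector lattices are due to Buskes and van Rooij \cite{BvR}. We need a version for groups in which saturation replaces Dedekind completeness. For the rest of this section, either $V=\R$, or $V=\U$ and $A$ has size at most $\kappa$.

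\begin{lemma}\label{lem:HB}
Let $A$ be an $\ell$-group and let $\sigma:A\to V$ satisfy
\[
\sigma(b\wedge c)=\sigma(b)\wedge\sigma(c),\qquad \sigma(b)+\sigma(c)\le\sigma(b+c),\qquad \sigma(2b)=2\sigma(b).
\]
Then for each $a\in A$ there is an $\ell$-homomorphism $h:A\to V$ with $\sigma\le h$ and $h(a)=\sigma(a)$.
\end{lemma}

\begin{proof}
The map $\sigma$ is order preserving, $\sigma(0)=0$, and $\sigma(nb)\ge n\sigma(b)$ for $n\ge0$. If $2^k\ge n$, then $\sigma(nb)+(2^k-n)\sigma(b)\le\sigma(2^kb)=2^k\sigma(b)$. Thus, $\sigma(nb)=n\sigma(b)$ for all $n\ge0$.

We first find an $\ell$-ideal on which $h$ will vanish. Let
\[
F=\{p\in A\mid p\ge0\text{ and }\sigma(a+p)>\sigma(a)\}.
\]
Then $0\notin F$, and $F$ is closed under $\wedge$ because $a+(p\wedge q)=(a+p)\wedge(a+q)$. By Zorn's lemma there is an $\ell$-ideal $J$, possibly $A$, that is maximal among those disjoint from $F$. We claim that $b^+\in J$ or $b^-\in J$ for each $b\in A$. Otherwise, by maximality, there are $f,g\in F$, $0\le p\in J$, and $n\ge1$ with $f\le p+nb^+$ and $g\le p+nb^-$. Then $0\le f\wedge g\le p+n(b^+\wedge b^-)=p$, so $f\wedge g\in F\cap J$, a contradiction.

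We next show that
\begin{equation}\label{eq:start}
\sigma(na+p)\le n\sigma(a)\qquad(n\in\Z,\ p\in J).
\end{equation}
If $n\ge1$, then $\sigma(na+p)\le n\sigma(a+|p|)\le n\sigma(a)$ since $|p|\notin F$. In general, choose $k\ge0$ with $n+k\ge1$. Then $\sigma(na+p)+k\sigma(a)\le\sigma((n+k)a+p)\le(n+k)\sigma(a)$, which gives \eqref{eq:start}. If $na+p=0$, then \eqref{eq:start} for $(n,p)$ and $(-n,-p)$ yields $n\sigma(a)=0$. Therefore, $h(na+p)=n\sigma(a)$ is a well-defined additive map on $\Z a+J$, and $h\ge\sigma$ there.

Suppose that $h\ge\sigma$ is additive on a subgroup $H$, and let $b\in A$. For $c,d\in H$ and $k,n\ge1$,
\[
k\sigma(c+nb)+n\sigma(d-kb)\le\sigma(kc+nd)\le kh(c)+nh(d),
\]
so
\[
\frac{\sigma(c+nb)-h(c)}{n}\le\frac{h(d)-\sigma(d-kb)}{k}.
\]
By completeness of $\R$, or by (U1), some $t\in V$ lies between all the left-hand sides and all the right-hand sides. Then $\sigma(c+nb)\le h(c)+nt$ for all $c\in H$ and $n\in\Z$. As above, this inequality shows that $c+nb\mapsto h(c)+nt$ is well defined on $H+\Z b$. By Zorn's lemma, $h$ extends from $\Z a+J$ to an additive map $h\ge\sigma$ on $A$.

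If $b\ge0$, then $h(b)\ge\sigma(b)\ge0$. For arbitrary $b$, one of the nonnegative values $h(b^+),h(b^-)$ is $0$, because $h$ vanishes on $J$. Thus, $h(b^+)=h(b)^+$, and $h$ is an $\ell$-homomorphism.
\end{proof}

\begin{definition}
Let $\Box$ be a modal operator on a pointed $\ell$-group $A$. For $\ell$-homomorphisms $x,y:A\to V$ set
\[
xR_\Box y\quad\text{iff}\quad x(\Box a)\le y(a)\text{ for all }a\in A.
\]
We use the same symbol for the restrictions of this relation to $Y_A$ and $X_A$.
\end{definition}

\begin{theorem}\label{thm:rep}
Let $\Box$ be a modal operator on a pointed $\ell$-group $A$, and let $x:A\to V$ be an $\ell$-homomorphism.
\begin{enumerate}
\item If $x(\Box0)\ne0$, then $R_\Box[x]=\varnothing$ and $x(\Box a)=x(1)$ for all $a\in A$.
\item If $x(\Box0)=0$, then $y(1)=x(1)$ for all $y\in R_\Box[x]$, and
\[
x(\Box a)=\min\{y(a)\mid y\in R_\Box[x]\}\quad\text{for all }a\in A.
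\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1). By (G5), $x(\Box0)>0$ and $x(\Box a)=x(1)$. No $y$ satisfies $x(\Box0)\le y(0)$.

(2). If $xR_\Box y$, then (G4) gives $x(1)\le y(1)$ and $-x(1)\le-y(1)$. By (G1)--(G3), Lemma~\ref{lem:HB} applies to $\sigma=x\circ\Box$, and yields the formula.
\end{proof}

For $V=\R$ and unital $A$, the formula in (2) is essentially the truth lemma of \cite{HT,JP}, and for $\ell$-algebras it is proved in \cite[Prop.~5.2]{BCM}. The new case is $V=\U$, where the homomorphisms separate the elements of $A$.

\section{Real points and compact Hausdorff frames}

In this section we take $V=\R$ and extend the adjunction of \cite{BCM} to $\mlg$. A \emph{compact Hausdorff frame} is a compact Hausdorff space $X$ with a relation $R$ such that each $R[x]$ is closed, and $R^{-1}$ takes closed sets to closed sets and open sets to open sets. The morphisms of $\KHF$ are the continuous maps $\varphi:(X,R)\to(X',R')$ with $\varphi(R[x])=R'[\varphi(x)]$ for all $x$. By \cite[Lem.~3.7]{BCM}, $C(X)$ is closed under $\Box_R$, so $(C(X),\Box_R)\in\mlg$.

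\begin{lemma}\label{lem:real}
Let $(A,\Box)\in\mlg$.
\begin{enumerate}
\item If $K,L\subseteq Y_A$ are closed and $m_K(\zeta_A(a))=m_L(\zeta_A(a))$ for all $a\in A$, then $K=L$.
\item $(Y_A,R_\Box)\in\KHF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O_a=\{y\in Y_A\mid y(a)<0\}$. For rational $r$, the sets given by $y(b)<r$ and by $y(b)>r$ are of this form, and $O_a\cap O_b=O_{a\vee b}$. So these sets form a basis.

(1). If $y\in K\setminus L$, choose $a$ with $y\in O_a$ and $O_a\cap L=\varnothing$. Then $m_K(\zeta_A(a))<0\le m_L(\zeta_A(a))$.

(2). The relation $R_\Box$ is closed in $Y_A\times Y_A$. Therefore, each $R_\Box[x]$ is closed and, by compactness, $R_\Box^{-1}$ preserves closed sets. By Theorem~\ref{thm:rep}, $R_\Box^{-1}[O_a]=O_{\Box a}$, so it also preserves open sets.
\end{proof}

\begin{theorem}\label{thm:adj}
The assignments $(A,\Box)\mapsto(Y_A,R_\Box)$ and $(X,R)\mapsto(C(X),\Box_R)$ form a dual adjunction between $\mlg$ and $\KHF$. It restricts to a dual equivalence between $\KHF$ and the members of $\mlg$ that are uniformly complete archimedean vector lattices.
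\end{theorem}

\begin{proof}
Let $\alpha:A\to C(X)$ and $\varphi:X\to Y_A$ correspond as in Theorem~\ref{thm:yosida}. By Theorem~\ref{thm:rep} and the definition of $\Box_R$,
\[
\alpha(\Box a)(x)=m_{R_\Box[\varphi(x)]}(\zeta_A(a)),\qquad(\Box_R\alpha(a))(x)=m_{\varphi(R[x])}(\zeta_A(a)).
\]
Both $R_\Box[\varphi(x)]$ and $\varphi(R[x])$ are closed. By Lemma~\ref{lem:real}(1), $\alpha$ preserves $\Box$ iff $\varphi$ is a $\KHF$-morphism. Taking $\varphi$ or $\alpha$ to be an identity shows that $\zeta_A$ and $\eta_X$ are morphisms. The dual of $\beta:A\to B$ corresponds to $\zeta_B\circ\beta$, and the dual of $\psi:X\to X'$ corresponds to $\eta_{X'}\circ\psi$. So both assignments are functors, and the Yosida adjunction restricts to them. Bijective morphisms in $\mlg$ and $\KHF$ are isomorphisms, so the last statement follows from Theorem~\ref{thm:yosida}.
\end{proof}

The objects of $\mbal$ are the algebras $A\in\bal$ with a map $\Box$ satisfying the following, where $\lambda\in\R$:
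\begin{enumerate}
\item[(M1)] $\Box(a\wedge b)=\Box a\wedge\Box b$.
\item[(M2)] $\Box\lambda=\lambda+(1-\lambda)\Box0$.
\item[(M3)] $\Box(a^+)=(\Box a)^+$.
\item[(M4)] $\Box(a+\lambda)=\Box a+\Box\lambda-\Box0$.
\item[(M5)] $\Box(\lambda a)=(\Box\lambda)(\Box a)$ for $\lambda\ge0$.
\end{enumerate}

\begin{proposition}\label{prop:mbal}
On $A\in\bal$, the axioms \textup{(M1)--(M5)} are equivalent to \textup{(G1)--(G5)}, and \textup{(M3)} is redundant. Thus, $\mbal$ is a full subcategory of $\mlg$, and Theorem~\ref{thm:adj} restricts to \cite[Thm.~5.3]{BCM}.
\[
\begin{tikzcd}
\mubal \arrow[r, hookrightarrow] & \mbal \arrow[r, hookrightarrow] & \mlg \arrow[dl, "Y"] \\
& \KHF \arrow[ul, "C"] &
\end{tikzcd}
\]
\end{proposition}

\begin{proof}
Assume (M1), (M2), (M4), and (M5). Since $A$ is archimedean, it suffices to check (G1)--(G5) at each $x\in Y_A$. Let $\sigma=x\circ\Box$. By (M5), $\sigma(0)=\sigma(0)\sigma(a)$. If $\sigma(0)\ne0$, then $\sigma$ is constantly $1$ and the axioms hold at $x$. If $\sigma(0)=0$, then $\sigma$ preserves meets, $\sigma(a+\lambda)=\sigma(a)+\lambda$, and $\sigma(2a)=2\sigma(a)$. This leaves only (G2). After subtracting constants we may assume $\sigma(a)=\sigma(b)=0$, and then $\sigma(a+b)\ge\sigma(2(a\wedge b))=0$.

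Conversely, if (G1)--(G5) hold, then $\zeta_A$ embeds $(A,\Box)$ in $(C(Y_A),\Box_{R_\Box})$, which satisfies (M1)--(M5) by \cite[Lem.~3.8]{BCM}.
\end{proof}

\section{Duality}

In this section we take $V=\U$ and prove the main result. Let $X\subseteq\U^I$ be a $\U$-space. We give $X\times\U$ the topology it inherits from $\U^{I\sqcup\{*\}}$. For $S\subseteq X$ let $\hull(S)$ be the intersection of all sets of the form $\{y\in X\mid f(y)\ge t\}$, with $f\in P(X)$ and $t\in\U$, that contain $S$.

\begin{definition}\label{def:UF}
\begin{enumerate}
\item[]
\item A relation $R$ on a $\U$-space $X$ is \emph{continuous} if for each $f\in P(X)$:
\begin{enumerate}
\item[(C1)] $\hull(R[x])=R[x]$ for each $x\in X$.
\item[(C2)] $\{(x,t)\mid f(y)\le t\text{ for some }y\in R[x]\}$ is closed in $X\times\U$.
\item[(C3)] $\{(x,t)\mid f(y)<t\text{ for some }y\in R[x]\}$ is open in $X\times\U$.
\item[(C4)] Whenever $f$ has a least value on $R[x]$, this value lies in the subgroup of $\U$ generated by $1$ and the coordinates of $x$.
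\end{enumerate}
We then call $(X,R)$ a \emph{$\U$-frame}.
\item A \emph{bounded morphism} $(X,R)\to(X',R')$ is a definable map $\varphi$ such that $\hull(\varphi(R[x]))=R'[\varphi(x)]$ for each $x\in X$.
\item Let $\UF_\kappa$ be the category of $\U$-frames and bounded morphisms. (That these compose follows from Lemma~\ref{lem:morph}.)
\end{enumerate}
\end{definition}

\begin{remark}
Conditions (C1)--(C3) correspond to the three conditions defining a compact Hausdorff frame, and (C4) accounts for the absence of scalars. Over $\R$ the hull is the closure, by the proof of Lemma~\ref{lem:real}. Over $\U$ even a finite set can differ from its hull. For example, let $X$ be the unit interval of $\U$ and let $\varepsilon>0$ be infinitesimal. Each $f\in P(X)$ is affine between $\varepsilon$ and $2\varepsilon$, so the hull of $\{\varepsilon,2\varepsilon\}$ is the whole segment.
\end{remark}

\begin{proposition}\label{prop:cont}
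A relation $R$ on a $\U$-space $X$ satisfies \textup{(C2)--(C4)} iff each $f\in P(X)$ has a least value on each nonempty $R[x]$ and $\Box_Rf\in P(X)$.
\end{proposition}

\begin{proof}
Suppose the latter condition holds. The set in (C2) is given by $(\Box_R0)(x)=0$ and $(\Box_Rf)(x)\le t$, so it is closed. The set in (C3) is given by $(\Box_R0)(x)<1$ and $(\Box_Rf)(x)<t$, so it is open. The subgroup in (C4) is $\{g(x)\mid g\in P(X)\}$, so it contains $(\Box_Rf)(x)$.

Conversely, assume (C2)--(C4). Fix $f\in P(X)$, and let $E$ and $O$ be the sets in (C2) and (C3). Let $D=\{x\mid R[x]\ne\varnothing\}$. Suppose that $x\in D$ and $f$ has no least value on $R[x]$. Then $(x,t)\in E$ iff $(x,t)\in O$. So the equations defining the closed sets $E$ and $(X\times\U)\setminus O$ have no common solution of the form $(x,t)$. By (U1), finitely many of them have none. Summing absolute values, we obtain term functions $g$ and $g'$, vanishing on these two sets respectively, such that the zero sets of $g(x,-)$ and $g'(x,-)$ partition $\U$. Both zero sets are nonempty because $f$ is bounded and $x\in D$. Since $g$ and $g'$ involve finitely many coordinates, the existence of parameters giving such a partition is a first-order sentence. It then holds in $\R$, contradicting the connectedness of $\R$. Thus, the least values exist.

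It follows that the graph of $\Box_Rf$ over $D$ is the closed set $G=E\setminus O$. By (C4), no $(x,t)\in G$ satisfies $t\ne g(x)$ for all $g\in P(X)$. By (U1), there are $g_1,\dots,g_k\in P(X)$ such that each $(x,t)\in G$ satisfies $t=g_i(x)$ for some $i$. The closed sets $X_i=\{x\in X\mid(x,g_i(x))\in G\}$ cover $D$, and $\Box_Rf=g_i$ on $X_i$. The set $X\setminus D$ is closed by (C3), applied to the function $0$ with $t=1$, and $\Box_Rf=1$ on it. By Lemma~\ref{lem:glue}, $\Box_Rf\in P(X)$.
\end{proof}

\begin{lemma}\label{lem:morph}
Let $(X,R)$ and $(X',R')$ be $\U$-frames.
\begin{enumerate}
\item $xRy$ iff $(\Box_Rf)(x)\le f(y)$ for all $f\in P(X)$.
\item A definable map $\varphi:X\to X'$ is a bounded morphism iff $\Box_R(f\circ\varphi)=(\Box_{R'}f)\circ\varphi$ for all $f\in P(X')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a subset $S$ of a $\U$-space is empty, or that each term function has a least value on it. Then
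\begin{equation}\label{eq:hull}
\hull(S)=\{y\mid m_S(f)\le f(y)\text{ for all }f\}\quad\text{and}\quad m_{\hull(S)}(f)=m_S(f),
\end{equation}
where $f$ ranges over term functions. (For $S=\varnothing$, taking $f=0$ shows that both sets are empty.) By Proposition~\ref{prop:cont} this applies to $R[x]$, so (1) follows from (C1). It also applies to $S=\varphi(R[x])$ and $T=R'[\varphi(x)]$. The equation in (2), evaluated at $x$, says that $m_S(f)=m_T(f)$. By \eqref{eq:hull}, this holds for all $f$ iff $\hull(S)=\hull(T)$, and $\hull(T)=T$ by (C1).
\end{proof}

\begin{theorem}\label{thm:main}
For each infinite cardinal $\kappa$, the assignments $(A,\Box)\mapsto(X_A,R_\Box)$ and $(X,R)\mapsto(P(X),\Box_R)$ form a dual equivalence between $\mlg_\kappa$ and $\UF_\kappa$. The frame $(Y_A,R_\Box)$ of Theorem~\ref{thm:adj} consists of the points of $(X_A,R_\Box)$ with real coordinates.
\end{theorem}

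\begin{proof}
Let $(A,\Box)\in\mlg_\kappa$. By Proposition~\ref{prop:CLS}, $a\mapsto\hat a$ is an isomorphism $A\to P(X_A)$. By Theorem~\ref{thm:rep}, $\hat a$ has a least value on each nonempty $R_\Box[x]$, and $\Box_{R_\Box}\hat a=\widehat{\Box a}$. So $R_\Box$ satisfies (C2)--(C4) by Proposition~\ref{prop:cont}, and it satisfies (C1) by its definition. Thus, $(X_A,R_\Box)$ is a $\U$-frame, and $a\mapsto\hat a$ is an isomorphism in $\mlg$.

Let $(X,R)$ be a $\U$-frame. By Proposition~\ref{prop:cont} and Remark~\ref{rem:sound}, $(P(X),\Box_R)\in\mlg_\kappa$. By Lemma~\ref{lem:morph}(1), the isomorphism $X\to X_{P(X)}$ carries $R$ onto $R_{\Box_R}$. By Lemma~\ref{lem:morph}(2), the duality of Proposition~\ref{prop:CLS} matches bounded morphisms with homomorphisms preserving $\Box$. This proves the dual equivalence. Finally, $Y_A=X_A\cap\R^A$, and the two relations are defined by the same inequalities.
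\end{proof}

\section{Connections with modal MV-algebras}

For $A\in\ulg$, the interval $\Gamma(A)=\{a\mid0\le a\le1\}$ is an MV-algebra under
\[
a\oplus b=(a+b)\wedge1,\qquad a\odot b=(a+b-1)^+,\qquad\neg a=1-a.
\]
By Mundici's theorem, $\Gamma$ is an equivalence between $\ulg$ and the category of MV-algebras, under which archimedean groups correspond to semisimple algebras (see \cite{CDM}). In this section we lift it to modal operators, using the method of good sequences from its proof.

\begin{definition}
Let $\MMV$ be the variety of MV-algebras with an operation $\Box$ satisfying:
\begin{enumerate}
\item[(L1)] $\Box1=1$ and $\Box a\odot\Box b\le\Box(a\odot b)$.
\item[(L2)] $\Box(a\odot a)=\Box a\odot\Box a$ and $\Box(a\oplus a)=\Box a\oplus\Box a$.
\item[(L3)] $\Box(a\wedge b)=\Box a\wedge\Box b$.
\item[(L4)] $\Box a\oplus\Box b\le\Box(a\oplus b)$.
\end{enumerate}
\end{definition}

We write $[a]=(a\vee0)\wedge1$.

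\begin{lemma}\label{lem:trunc}
Let $A\in\ulg$, $a,b\in A$, $k\in\Z$, and $|a|\le n$.
\begin{enumerate}
\item $a=-n+\sum_{j=-n}^{n-1}[a-j]$. Consequently, $a\le b$ iff $[a-j]\le[b-j]$ for all $j\in\Z$.
\item $[a-k]\oplus[a-k-1]=[a-k]$.
\item $[2a-2k]=[a-k]\oplus[a-k]$ and $[2a-2k-1]=[a-k]\odot[a-k]$.
\item $[a+b]=\bigoplus_{j=-n-1}^{n}\bigl([a-j]\odot[b+j+1]\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $A$ is totally ordered and nonzero. Write $a=i+r$ with $i\in\Z$ and $0\le r<1$. Then $[a-j]$ is $1$, $r$, or $0$ according as $j<i$, $j=i$, or $j>i$, and (1)--(3) follow. For (4) let $c=a+b$. The summands with $j>i$ vanish. Those with $j=i$ and $j=i-1$ are $r\wedge c^+$ and $[c-r]$, and $(r\wedge c^+)\oplus[c-r]=[c]$. The remaining summands vanish unless $c>1$, in which case $[c]=1$.
\end{proof}

\begin{theorem}\label{thm:MV}
The functor $\Gamma$ yields an equivalence of $\mlg$ and $\MMV$.
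\end{theorem}

\begin{proof}
Let $(A,\Box)\in\mlg$. By Theorem~\ref{thm:main} we may assume that $A=P(X)$ and $\Box=\Box_R$, where all infima are attained. Pointwise evaluation shows that $\Gamma(A)$ is closed under $\Box$ and satisfies (L1)--(L4). A point minimizing $a$ on $R[x]$ minimizes each $[a-j]$. Hence, for $|a|\le n$,
\begin{equation}\label{eq:ext}
\Box a=-n+\sum_{j=-n}^{n-1}\Box[a-j]+(1-n)\Box0;
\end{equation}
where $R[x]=\varnothing$, both sides are $1$. Thus, $\Box$ is determined by its restriction, and an $\ulg$-morphism preserves $\Box$ iff its restriction does. It remains to extend a given operation $\Box$ on $\Gamma(A)$ satisfying (L1)--(L4) to a modal operator on $A$.

By (L2), $\Box0\oplus\Box0=\Box0$, so $\Box0\wedge(1-\Box0)=0$. We may therefore write $A=A_0\times A_1$ with $\Box0=(0,1)$. As $\Box$ is order preserving, $\Box a=(\psi(a),1)$, where $\psi:\Gamma(A)\to\Gamma(A_0)$ satisfies (L1)--(L4) and $\psi(0)=0$. For $a\in A$ with $|a|\le n$ put
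\[
\Psi(a)=-n+\sum_{j=-n}^{n-1}\psi[a-j].
\]
This does not depend on $n$. The map $\Psi$ extends $\psi$, and we have $|\Psi(a)|\le n$ and $\Psi(-1)=-1$.

Let $b_j=\psi[a-j]$. By (L4) and Lemma~\ref{lem:trunc}(2), $b_j\oplus b_{j+1}\le b_j$. So in each totally ordered quotient of $A_0$, $b_{j+1}>0$ implies $b_j=1$, and the sequence $(b_j)$ has the form $\dots,1,1,r,0,0,\dots$. Therefore,
\[
[\Psi(a)-k]=\psi[a-k]\qquad(k\in\Z).
\]
We now compare elements by means of Lemma~\ref{lem:trunc}(1). From (L3) we get $\Psi(a\wedge b)=\Psi(a)\wedge\Psi(b)$. From (L2) and Lemma~\ref{lem:trunc}(3) we get $\Psi(2a)=2\Psi(a)$. By (L1), (L4), and Lemma~\ref{lem:trunc}(4),
\begin{align*}
[\Psi(a)+\Psi(b)-k]&=\bigoplus_{j=-n-1}^n\bigl(\psi[a-j]\odot\psi[b-k+j+1]\bigr)\\
&\le\psi[a+b-k]=[\Psi(a+b)-k],
\end{align*}
so $\Psi(a)+\Psi(b)\le\Psi(a+b)$. Consequently, $a\mapsto(\Psi(a),1)$ satisfies (G1)--(G5).
\end{proof}

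The finitary axioms of \cite{HT} amount to (L1), (L2), monotonicity of $\Box$, and the identities $\Box(a\oplus a^m)=\Box a\oplus(\Box a)^m$ for $m\ge2$, where powers refer to $\odot$. We show that neither (L3) nor (L4) follows from these together with the other. The derivability of (L3) was left undecided in the preprint version of \cite{HT}.

\begin{example}\label{ex:indep}
\begin{enumerate}
\item[]
\item Let $A$ be the lexicographic product of $\Z$ with the coordinatewise ordered group $\Z^2$, with unit $(1,0,0)$. Put
\[
\mu(i,j)=\min\{3i,3j,i+j\},\qquad\Box(n,i,j)=(n,\mu(i,j),\mu(i,j)).
\]
Then $\Box$ is order preserving, $\Box0=0$, and (G2)--(G5) hold. If $\min\{i,j\}\le0$, then $\mu(i,j)=3\min\{i,j\}$, and otherwise $\mu(i,j)>0$. So $\Box$ commutes with $a\mapsto a\vee0$, $a\mapsto a\wedge0$, and $a\mapsto a+1$. Thus, $A$ satisfies the axioms of \cite{JP}, and $\Gamma(A)$ satisfies (L1), (L2), and (L4). But (G1) and (L3) fail, since $\mu(1,2)=\mu(2,1)=3$ and $\mu(1,1)=2$.
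\item Let $C=\{n\varepsilon,\ 1-n\varepsilon\mid n\ge0\}$ be Chang's MV-chain, with $\varepsilon$ infinitesimal. Let $g(0)=0$, and for $n\ge1$ let $g(n)$ be $n$ plus the distance from $n$ to $\{1,2,4,\dots\}$. Put $\Box(n\varepsilon)=g(n)\varepsilon$ and $\Box(1-n\varepsilon)=1-2n\varepsilon$. Since $g(2n)=2g(n)$ and $0\le g(n+1)-g(n)\le2$, axioms (L1)--(L3) hold. But (L4) fails, since $g(1)+g(3)=5$ and $g(4)=4$.
\end{enumerate}
In both MV-algebras each element is infinitely close to $0$ or to $1$, and $\Box$ preserves the two kinds. So for $m\ge2$ both $\Box(a\oplus a^m)$ and $\Box a\oplus(\Box a)^m$ equal $\Box a$ in the first case and $1$ in the second.
\end{example}

\section{Correspondence and completeness results}

In this section we use the duality to determine the identities of the algebras $(C(X),\Box_R)$. We begin with the counterparts of the classes in \cite[Sec.~7]{BCM}.

\begin{definition}
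Consider the following conditions on $(A,\Box)\in\mlg$, where $a$ ranges over $\Gamma(A)$:
\[
{\sf D}:\ \Box0=0,\qquad{\sf T}:\ \Box a\le a,\qquad{\sf K4}:\ \Box a\le\Box\Box a,\qquad{\sf B}:\ a\le\Box\Diamond a.
\]
Let $\sf S4$ be the conjunction of $\sf T$ and $\sf K4$, and $\sf S5$ that of $\sf S4$ and $\sf B$. We write $\mlg^{\sf X}$ and $\MMV^{\sf X}$ for the classes defined by the condition $\sf X$.
\end{definition}

\begin{proposition}\label{prop:corr}
An algebra $(A,\Box)\in\mlg_\kappa$ satisfies $\sf D$, $\sf T$, $\sf K4$, or $\sf B$ iff $R_\Box$ is, respectively, serial, reflexive, transitive, or symmetric on $X_A$. Thus, Theorem~\ref{thm:main} restricts to a duality for each of the six classes.
\end{proposition}

\begin{proof}
If $R_\Box$ has the stated property, the corresponding condition is checked pointwise in $P(X_A)\cong A$. For the converse, the case $\sf D$ is Theorem~\ref{thm:rep}(2). Next observe that $xR_\Box y$ holds as soon as $x(\Box a)\le y(a)$ for all $a\in\Gamma(A)$. Indeed, $a=0$ gives $x(\Box0)=0$, and then \eqref{eq:ext} and Lemma~\ref{lem:trunc}(1) apply. This settles $\sf T$. Let $a\in\Gamma(A)$. If $\sf K4$ holds and $xR_\Box yR_\Box z$, then $x(\Box a)\le x(\Box\Box a)\le y(\Box a)\le z(a)$, so $xR_\Box z$. If $\sf B$ holds and $xR_\Box y$, then
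\[
1-x(a)\le x(\Box\Diamond(1-a))\le y(\Diamond(1-a))=1-y(\Box a),
\]
so $yR_\Box x$.
\end{proof}

By a \emph{term} we now mean a term in $+,-,\wedge,\vee,0,1,\Box$. Each identity can be written as $t=0$. It is \emph{valid} on a finite frame $(W,S)$ if it holds in $(\R^W,\Box_S)$. The next proof selects finitely many witnesses, a standard device in many-valued modal logic (see \cite{Haj}).

\begin{lemma}\label{lem:finite}
Let $A$ be a countable pointed $\ell$-group with a modal operator, and assign values in $A$ to the variables. Suppose that $x_0(t)\ne0$ for a term $t$ and an $\ell$-homomorphism $x_0:A\to\U$. Then $t=0$ is not valid on some finite frame $(W,S)$. If $R_\Box$ is serial, reflexive, symmetric, or an equivalence relation on $\{x\mid x(1)=x_0(1)\}$, then $S$ can be chosen with the same property.
\end{lemma}

\begin{proof}
Let $u=x_0(1)$, and let $d$ be the nesting depth of $\Box$ in $t$. Put $W_0=\{x_0\}$. To obtain $W_{k+1}$, add to $W_k$, for each $x\in W_k$ with $R_\Box[x]\ne\varnothing$ and each subterm $\Box s$ of $t$, one $y\in R_\Box[x]$ with $y(s)=x(\Box s)$. By Theorem~\ref{thm:rep}, such a $y$ exists and $y(1)=u$. Let
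\[
W=\{(x,k)\mid 0\le k\le d,\ x\in W_k\},
\]
and set $(x,k)\,S\,(y,l)$ iff $xR_\Box y$ and $|k-l|\le1$. Give each variable $p$ the value $x(p)$ at $(x,k)$. Use $u$ as the value of $1$, and as the value of $\Box s$ at points without successors.

We claim that each subterm $s$ of depth at most $d-k$ has value $x(s)$ at $(x,k)$. In the induction on $s$, only the case $\Box s$ needs comment. If $R_\Box[x]=\varnothing$, both values are $u$. Otherwise, each successor $(y,l)$ has $l\le k+1$, so $s$ has value $y(s)\ge x(\Box s)$ there. Equality holds at the chosen witness $(y,k+1)$. This proves the claim, so $t$ is nonzero at $(x_0,0)$.

The relation $S$ inherits reflexivity and symmetry. In the serial case we add a loop at each $(x,d)$, which does not affect the claim. If $R_\Box$ is an equivalence relation, we instead take $W_1$ with the universal relation. Then $R_\Box[x]=R_\Box[x_0]\supseteq W_1$ for each $x\in W_1$, so $x(\Box s)=x_0(\Box s)$, and the same induction applies to all subterms.

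For this finite frame, the existence of $u\ge0$ and of values of the variables making $t$ nonzero at a given point is a first-order sentence. It holds in $\U$, hence in $\R$. Over $\R$, the value of $t$ is a continuous and positively homogeneous function of $u$ and the values of the variables. So we may first arrange that $u>0$, and then that $u=1$.
\end{proof}

\begin{theorem}\label{thm:complete}
\begin{enumerate}
\item[]
\item For an identity $t=0$ the following are equivalent.
\begin{enumerate}
\item It follows from the $\ell$-group axioms, $0\le1$, and \textup{(G1)--(G5)}.
\item It holds in $(C(X),\Box_R)$ for each $(X,R)\in\KHF$.
\item It is valid on each finite frame.
\end{enumerate}
\item An identity holds in $\mlg^{\sf D}$, $\mlg^{\sf T}$, $\mlg^{\sf B}$, or $\mlg^{\sf S5}$ iff it is valid on all finite frames whose relation is, respectively, serial, reflexive, symmetric, or an equivalence.
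\item The varieties $\MMV$ and $\MMV^{\sf X}$, for $\sf X\in\{D,T,B,S5\}$, are generated by the algebras $([0,1]^W,\Box_S)$ of the corresponding finite frames. In particular, their free algebras are semisimple.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Remark~\ref{rem:sound} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) holds since finite frames belong to $\KHF$. If (a) fails, then $t$ takes a nonzero value in a countable model of the axioms, so (c) fails by Lemmas~\ref{lem:sep} and~\ref{lem:finite}.

(2). The algebras of these frames lie in the stated classes. Conversely, argue as in (1) with a countable subalgebra and a unital $x_0$, and use Proposition~\ref{prop:corr}.

(3). An identity of modal MV-algebras holds in $\Gamma(A)$ iff the identity obtained by substituting $[p]$ for each variable $p$ holds in $A$. Now apply (1), (2), and Theorem~\ref{thm:MV}. The free algebras embed in products of the generators, hence as MV-algebras in powers of $[0,1]$.
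\end{proof}

The case $\sf S5$ is essentially known; it goes back to Rutledge \cite{Rut}, and an abelian version is in \cite{MT}.

The logic $\KL$ consists of the formulas of \L ukasiewicz logic with $\Box$ that have value $1$ throughout each $[0,1]$-valued Kripke model. The logic $\KA$ consists of the terms not involving $1$ that are nonnegative throughout each finite serial real-valued Kripke model \cite[Lem.~2.1]{DMS}. In $\KA$, $p\to q$ stands for $q-p$.

\begin{corollary}\label{cor:logic}
Consider the necessitation rule and the axiom schemes
\[
\Box(p\to q)\to(\Box p\to\Box q),\qquad(\Box p\wedge\Box q)\to\Box(p\wedge q).
\]
\begin{enumerate}
\item $\KL$ is axiomatized over \L ukasiewicz logic by these together with
\begin{gather*}
\Box(p\oplus p)\to(\Box p\oplus\Box p),\qquad\Box(p\odot p)\to(\Box p\odot\Box p),\\
(\Box p\oplus\Box q)\to\Box(p\oplus q).
\end{gather*}
\item $\KA$ is axiomatized over abelian logic by these together with $\Box(p+p)\to(\Box p+\Box p)$.
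\end{enumerate}
\end{corollary}

\begin{proof}
Soundness is checked pointwise. Necessitation and the first scheme make $\Box$ a well-defined order preserving operation on the Lindenbaum algebra.

(1). They also give (L1), and then the remaining schemes give (L2)--(L4). Apply Theorem~\ref{thm:complete}(3).

(2). They also give $\Box0=0$ and $\Box a+\Box b\le\Box(a+b)$. So the Lindenbaum algebra, pointed by $1=0$, satisfies (G1)--(G5), and $R_\Box$ is serial by Theorem~\ref{thm:rep}(2). If $t$ is not derivable, apply Lemmas~\ref{lem:sep} and~\ref{lem:finite} to $t\wedge0$.
\end{proof}

\begin{remark}
The system in (1) is that of \cite[Sec.~2.3]{DMS} with the infinitary rule replaced by the schemes for $\Box(p\wedge q)$ and $\Box(p\oplus q)$. By Example~\ref{ex:indep}, neither can be omitted. The operator of \cite{JP} is $\Box'a=\Box a-\Box0$, and $\Box a=\Box'a+1-\Box'1$. So by Theorem~\ref{thm:complete}(1) the validities of pointed modal abelian logic are also finitely axiomatizable, contrary to what the abstract of \cite{JP} suggests.
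\end{remark}

\section{Transitive frames}

The classes $\sf K4$ and $\sf S4$ are missing from Theorem~\ref{thm:complete}. In this section we show that they cannot be included, however the axioms are effectively strengthened. Vidal \cite{Vid1} proved that local consequence over transitive $[0,1]$-valued models is undecidable, and that validity is undecidable once the discontinuous connective $\Delta$ is added. We use neither premises nor $\Delta$. We borrow her device of forcing a common witness by comparing $\Box(a+b)$ with $\Box a+\Box b$. Our constraints can only be enforced up to a small error, as in the undecidability proofs for first-order \L ukasiewicz logic (see \cite{Gol}). We keep the errors summable by letting the unit of measurement grow geometrically.

Consider a two-counter machine with states $1,\dots,m$, where $m\ge2$, started in state $1$ with empty counters. The set of machines that never halt is not recursively enumerable \cite{Min}. Encode state $s$ and counter values $c,c'$ by
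\[
z=(z_0,\dots,z_4)=(1,s,c+1,c'+1,0).
\]
Let $z^0,z^1,\dots$ be the run of the machine. Then
\begin{equation}\label{eq:run}
0\le z^n_i\le m+n\quad\text{and}\quad z^n_i\le mz^{n+1}_i.
\end{equation}
For a finite set $L$ of linear forms with integer coefficients, say that $z$ \emph{passes} $L$ if $\lambda(z)\le0$ for all $\lambda\in L$. Since $z_0=1$, the machine is described by one such set $H$ and finitely many rules $\rho=(L_\rho,v_\rho)$, where $v_\rho\in\Z^5$ has first and last entry $0$. A configuration $z$ is halting iff it passes $H$. Otherwise it passes exactly one $L_\rho$, and its successor is $z+v_\rho$. Let $\Lambda\ge1$ be an integer bounding the sum of the absolute values of the coefficients of each of these forms, and let $N=11+10(m+2)\Lambda$.

Let $p=(p_0,\dots,p_4)$ and $q=(q_0,\dots,q_4)$ be variables. For a tuple of terms $F=(F_0,\dots,F_4)$ with $F_4=0$ put
\[
\nxt(q;F)=\bigvee_{i}|\Box q_i-F_i|\ \vee\ \Bigl|\Box\Bigl(\sum_iq_i\Bigr)-\sum_iF_i\Bigr|.
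\]
Let $\test_L(p)=\bigvee_{\lambda\in L}\lambda(p)^+$. Define $F^\rho(p)$ by $F^\rho_i=m(p_i+v_{\rho,i}\,p_0)$ for $i\le3$ and $F^\rho_4=0$. Finally, put
\begin{align*}
E(p,q)&=(p_0-p_4)^+\wedge\test_H(p)\wedge\bigwedge_\rho\bigl(\test_{L_\rho}(p)\vee\nxt(q;F^\rho(p))\bigr),\\
E^*&=\nxt(p;(\Box p_0)z^0)\vee\Diamond\bigl(E(p,q)\vee E(q,p)\bigr),\\
t&=(\Box p_0\wedge1)-NE^*.
\end{align*}

\begin{lemma}\label{lem:halt1}
If the machine halts, then $t$ is strictly positive at some point of a finite chain $(\{0,\dots,T\},\le)$ under an assignment with values in $[0,1]$.
\end{lemma}

\begin{proof}
Suppose that $z^T$ is halting. Choose $\varepsilon>0$ so small that $a^n=\varepsilon m^nz^n$ lies in $[0,1]^5$ for all $n\le T$. By \eqref{eq:run}, $a^n\le a^{n+1}$ coordinatewise. At even $n$ let $p=a^n$ and $q=(1,\dots,1)$. At odd $n$ interchange $p$ and $q$.

Let $n$ be even; the odd case is symmetric. Then $E(q,p)$ vanishes at $n$ because $q_0=q_4$ there. If $n=T$, then $\test_H(p)$ vanishes at $n$. If $n<T$, let $\rho$ be the rule that applies to $z^n$. Then $\test_{L_\rho}(p)$ vanishes at $n$. So does $\nxt(q;F^\rho(p))$, since $F^\rho(a^n)=a^{n+1}$ and all $q_i$ attain their minima over $\{n,\dots,T\}$ at $n+1$. Thus, $E(p,q)$ vanishes at $n$. All $p_i$ attain their minima at $0$, so $E^*(0)=0$ and $t(0)=\varepsilon$.
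\end{proof}

\begin{lemma}\label{lem:halt2}
Let $R$ be a transitive relation on a set $X$, and assign bounded real-valued functions on $X$ to the variables. If $t(x)>0$ for some $x\in X$, then the machine halts.
\end{lemma}

\begin{proof}
Let $\varepsilon=(\Box p_0)(x)$, and choose $\delta>E^*(x)\ge0$ with $N\delta<\min\{\varepsilon,1\}$. We first observe the following, which also holds with $p$ in place of $q$.
\begin{enumerate}
\item[$(*)$] If $\nxt(q;F)(y)<\delta$, then there is $y'\in R[y]$ with $|q_i(y')-F_i(y)|<5\delta$ for all $i$.
\end{enumerate}
Indeed, $R[y]\ne\varnothing$ because $(\Box q_4)(y)<\delta<1$. Choose $y'\in R[y]$ with $\sum_iq_i(y')<\sum_iF_i(y)+\delta$. Since $q_i(y')>F_i(y)-\delta$ for each $i$, this $y'$ is as required.

Suppose that the machine never halts. We construct points $y_0,y_1,\ldots\in R[x]$. Let $a^n$ denote the value at $y_n$ of $p$ if $n$ is even, and of $q$ if $n$ is odd, and let $b^n=a^n/m^n$. We arrange that
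\begin{equation}\label{eq:approx}
b^0=\varepsilon z^0+\theta^0,\qquad b^n=b^{n-1}+b^{n-1}_0(z^n-z^{n-1})+\theta^n\quad(n\ge1)
\end{equation}
in the coordinates $i\le3$, where $|\theta^n_i|<5\delta/m^n$, and that $|a^n_4|<5\delta$. The point $y_0$ is provided by $(*)$ and $E^*(x)<\delta$.

Assume that $y_0,\dots,y_n$ have been found, say with $n$ even. By \eqref{eq:approx}, $b_0^n=\varepsilon+\sum_{j\le n}\theta^j_0>\varepsilon-10\delta$. Put $e^j=b^j-b_0^jz^j$ and $e^{-1}=0$. For $i\le3$, \eqref{eq:approx} gives $e^j_i=e^{j-1}_i+\theta^j_i-\theta^j_0z^j_i$. By \eqref{eq:run},
\[
|e^n_i|\le5\delta\sum_{j\ge0}\frac{1+m+j}{2^j}=10(m+2)\delta.
\]
This bound also holds for $e^n_4=b^n_4$. So if $\lambda$ is one of our linear forms and $\lambda(a^n)<\delta$, then
\[
b^n_0\lambda(z^n)=\lambda(b^n)-\lambda(e^n)<\delta+10(m+2)\Lambda\delta=(N-10)\delta<b^n_0.
\]
As $\lambda(z^n)$ is an integer, $\lambda(z^n)\le0$. Thus, $\test_L(p)(y_n)<\delta$ implies that $z^n$ passes $L$, for $L=H$ and each $L=L_\rho$.

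Since $y_n\in R[x]$ and $E^*(x)<\delta$, we have $E(p,q)(y_n)<\delta$. Now $a_0^n-a_4^n>\varepsilon-15\delta>\delta$, and $\test_H(p)(y_n)\ge\delta$ because $z^n$ is not halting. So for some $\rho$, both $\test_{L_\rho}(p)$ and $\nxt(q;F^\rho(p))$ are less than $\delta$ at $y_n$. The first inequality gives $z^{n+1}=z^n+v_\rho$. The second and $(*)$ give $y_{n+1}\in R[y_n]$ satisfying \eqref{eq:approx} and $|a_4^{n+1}|<5\delta$. By transitivity, $y_{n+1}\in R[x]$. This completes the construction.

Finally, $a^n_0>m^n(\varepsilon-10\delta)$ for all $n$, contradicting the boundedness of $p_0$ and $q_0$.
\end{proof}

\begin{theorem}\label{thm:trans}
Let $\mathcal K$ be a class of transitive compact Hausdorff frames containing all finite chains $(\{0,\dots,T\},\le)$.
\begin{enumerate}
\item The set of identities true in $(C(X),\Box_R)$ for all $(X,R)\in\mathcal K$ is not recursively enumerable.
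\item The sets of modal \L ukasiewicz formulas valid on all transitive Kripke frames, and on all reflexive and transitive Kripke frames, are not recursively enumerable.
\item The free algebras of countably infinite rank in $\MMV^{\sf K4}$ and $\MMV^{\sf S4}$ are not semisimple.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). The term $t$ is computable from the machine. By Lemmas~\ref{lem:halt1} and~\ref{lem:halt2}, $[t]=0$ holds in all these algebras iff the machine never halts.

(2). By the same lemmas, it suffices to compute a modal MV-term that agrees with $[t]$ when the variables take values in $[0,1]$. We compute such a term for $[s-k]$, for each term $s$ and $k\in\Z$, by recursion on $s$. Variables, constants, and lattice operations present no difficulty, and $[-s-k]=\neg[s+k+1]$. For sums use Lemma~\ref{lem:trunc}(4), noting that an integer bound for $|s|$ can be read off from $s$. Finally, $[\Box s-k]$ equals $\Box[s-k]$ if $k\le0$, and $\Box[s-k]\odot\neg\Box0$ if $k\ge1$.

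(3). Write the free algebra as $\Gamma(A)$ by Theorem~\ref{thm:MV}. If it were semisimple, then $A$ would embed in $(C(Y_A),\Box_{R_\Box})$. By Proposition~\ref{prop:corr}, $R_\Box$ is transitive on $Y_A\subseteq X_A$, and in the case of $\sf S4$ also reflexive. So a formula would be valid in the sense of (2) iff it equals $1$ in the free algebra. Since the variety is finitely based, this contradicts (2).
\end{proof}

\section{Concluding Remarks}

We close by indicating the limits of these results and some questions they leave open.

\begin{remark}
\begin{enumerate}
\item[]
\item Theorem~\ref{thm:complete} does not extend from identities to quasi-identities, because global consequence over $[0,1]$-valued Kripke models is not recursively axiomatizable \cite{Vid2}. Together with Theorem~\ref{thm:trans}, this shows that the nonstandard points in Theorem~\ref{thm:main} carry information that the real points do not.
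\item Theorem~\ref{thm:main} applies to the underlying $\ell$-group of any bounded $\ell$-ring with an operator satisfying (G1)--(G5). However, outside the archimedean case we do not claim that the dual frame records the multiplication. A multiplicative representation by field-valued functions is impossible in general, since some totally ordered rings violate identities of $\R$ \cite{HI}. We do not know which axioms on $\Box$ would give one for reduced $f$-rings.
\item Our relations are two-valued, and we have treated only the six classes of frames from \cite{BCM}. It remains to be seen whether Lemma~\ref{lem:HB} can be adapted to $[0,1]$-valued relations, and for which other elementary classes of frames Theorem~\ref{thm:complete} holds.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD}
M.~Abbadini and I.~Di~Liberti, \emph{Duality for coalgebras for Vietoris and monadicity}, arXiv:2302.09529.

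\bibitem{AMS}
M.~Abbadini, V.~Marra, and L.~Spada, \emph{Stone-Gelfand duality for metrically complete lattice-ordered groups}, arXiv:2210.15341.

\bibitem{BCM}
G.~Bezhanishvili, L.~Carai, and P.~J. Morandi, \emph{Modal operators on rings of continuous functions}, arXiv:1909.06912 (2019). Numbering refers to this version.

\bibitem{BCM2}
G.~Bezhanishvili, L.~Carai, and P.~J. Morandi, \emph{The Vietoris functor and modal operators on rings of continuous functions}, arXiv:2010.16352.

\bibitem{BKW}
A.~Bigard, K.~Keimel, and S.~Wolfenstein, \emph{Groupes et anneaux r\'eticul\'es}, Lecture Notes in Mathematics, vol.~608, Springer, 1977.

\bibitem{BvR}
G.~Buskes and A.~van Rooij, \emph{Hahn--Banach for Riesz homomorphisms}, Indag. Math. \textbf{51} (1989), 25--34.

\bibitem{CLS}
L.~Carai, S.~Lapenta, and L.~Spada, \emph{Baker-Beynon duality beyond semisimplicity}, arXiv:2310.13427.

\bibitem{CK}
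C.~C. Chang and H.~J. Keisler, \emph{Model theory}, third ed., North-Holland, 1990.

\bibitem{CDM}
R.~Cignoli, I.~M.~L. D'Ottaviano, and D.~Mundici, \emph{Algebraic foundations of many-valued reasoning}, Kluwer, 2000.

\bibitem{DMS}
D.~Diaconescu, G.~Metcalfe, and L.~Schn\"uriger, \emph{A real-valued modal logic}, Log. Methods Comput. Sci. \textbf{14} (2018), no.~1, Paper No.~10.

\bibitem{Gol}
M.~Goldstern, \emph{The complexity of fuzzy logic}, arXiv:math/9707205.

\bibitem{Haj}
P.~H\'ajek, \emph{Making fuzzy description logic more general}, Fuzzy Sets and Systems \textbf{154} (2005), 1--15.

\bibitem{HT}
G.~Hansoul and B.~Teheux, \emph{Extending \L ukasiewicz logics with a modality: algebraic approach to relational semantics}, Studia Logica \textbf{101} (2013), 505--545. Earlier preprint: arXiv:math/0612542.

\bibitem{HI}
M.~Henriksen and J.~R. Isbell, \emph{Lattice-ordered rings and function rings}, Pacific J. Math. \textbf{12} (1962), 533--565.

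\bibitem{JP}
F.~Jankovec and W.~Poiger, \emph{Pointed modal Abelian logic, algebraically}, arXiv:2606.31882 (2026).

\bibitem{MT}
G.~Metcalfe and O.~Tuyt, \emph{A monadic logic of ordered abelian groups}, Advances in Modal Logic, vol.~13, College Publications, 2020.

\bibitem{Min}
M.~L. Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem{Rut}
J.~D. Rutledge, \emph{A preliminary investigation of the infinitely many-valued predicate calculus}, Ph.D. thesis, Cornell University, 1959.

\bibitem{Vid1}
A.~Vidal, \emph{On transitive modal many-valued logics}, arXiv:1904.01407.

\bibitem{Vid2}
A.~Vidal, \emph{Undecidability and non-axiomatizability of modal many-valued logics}, J. Symb. Log. \textbf{87} (2022); arXiv:2101.08767.

\bibitem{Yos}
K.~Yosida, \emph{On vector lattice with a unit}, Proc. Imp. Acad. Tokyo \textbf{17} (1941), 121--124.

\end{thebibliography}
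\end{document}
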